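# Large-space and long-time asymptotics for short-pulse soliton gases with sign-changing reflection coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Weng and Yan proved that a short-pulse soliton gas with a positive reflection coefficient is asymptotic to an elliptic wave. We remove the positivity assumption, so that the gas contains both loops and antiloops, and show that the leading term changes. The coefficient may have finitely many jumps and power singularities, with arbitrary exponents $\beta>-1$. If it changes sign $n$ times on the active part of the band, the solution is an explicit $(n+1)$-phase wave, with error $\mathcal O(1/|\hat x|)$ for large space and $\mathcal O(1/t)$ for long time. For $n\ge1$ no limit profile is a travelling wave, and the large-space profiles generically fill an $(n+1)$-dimensional torus. We compute the signed number of loops up to a bounded error. We also give a uniform Airy formula across the ray on which a simple zero of the coefficient creates a new phase. The proof combines exact Darboux transformations at points inside the band with the steepest descent method.

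*MSC 2020:* 35Q15; 35Q51; 37K35; 37K40

## 1. Introduction and statement of results

### 1.1. Introduction

The kinetic theory of soliton gases began with Zakharov [2]. A Riemann–Hilbert (RH) description was proposed in [3], and its rigorous asymptotic analysis is due to Girotti, Grava, Jenkins and McLaughlin for KdV [4] and, with Minakov, for mKdV [5]. Later work treats the sine-Gordon equation [6], arbitrary genus [7, 8], two reflection coefficients [9] and transition regions [10].

This paper concerns the short pulse (SP) equation [11]
$$u_{xt}=u+\tfrac16(u^3)_{xx}.\tag{1.1}$$
Its solitons with real spectral parameter are loops or antiloops, according to the sign of the norming constant. Solutions are therefore treated as plane curves $z(y,t)=x+iu$, where the reciprocal variable $y$ (denoted $\hat x$ in [1, 12]) is arc length. Put
$$\Sigma=[\eta_1,\eta_2]\subset(0,\infty),\qquad \theta(\lambda)=\lambda y+\frac t{4\lambda}.$$
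The gas of [1] with reflection coefficient $r$ is defined as follows.

**Riemann–Hilbert Problem 1.** Find a $2\times2$ matrix $Y$ such that:

- $Y$ is analytic off $\Sigma\cup(-\Sigma)$, $Y(\infty)=\mathbb I$, and $Y(-\lambda)=\sigma_2Y(\lambda)\sigma_2$;
- $Y_+=Y_-\begin{pmatrix}1&0\\ ire^{-2\theta}&1\end{pmatrix}$ on $\Sigma$;
- at each endpoint or singular point $b\in\Sigma$ of $r$, the first column is $o(|\lambda-b|^{-1})$ and the second is bounded.

The solution of (1.1) is $z=y+M_{11}+iM_{12}$, where $M=Y(0)^{-1}Y'(0)$.

Zhang, Weng and Yan [1] obtained elliptic asymptotics for positive $r$ with one interior power singularity or jump. They assume that singular points outside the active part of the band have nonnegative exponents. We consider
$$r(\lambda)=\chi(\lambda)\gamma(\lambda)\prod_{l=0}^{L+1}|\lambda-b_l|^{\beta(b_l)},\qquad \eta_1=b_0<b_1<\dots<b_{L+1}=\eta_2.\tag{1.2}$$
Here $\beta(b_l)>-1$, $\gamma$ is analytic and positive on $\Sigma$, and $\chi$ is a nonzero real constant **of either sign** on each $(b_l,b_{l+1})$. This class contains both families of [1] and every nonzero real-analytic function on $\Sigma$.

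Solvability for real coefficients is known for mKdV [5], and the numerical method of [13] allows different signs on different bands. To our knowledge, no earlier asymptotic theorem allows a sign change inside a band. At such a point the usual Fisher–Hartwig parametrix matches the outer one only up to $\mathcal O(1)$.

We avoid this difficulty by removing each sign change exactly, through a Darboux transformation at that point. A similar device is used for Jacobi matrices in Derevyagin's study [14] of Stahl's sign-changing weight. For curves, the Darboux transformation is the bicycle correspondence [15].

### 1.2. Statement of main results

For $y<0\le t$ put $v=-t/(4y)$. Thus $v=-1/\xi$, where $\xi=4y/t$ is the variable of [1]. Fixed $t$ and $y\to-\infty$ corresponds to $v\to0$, so the two limits can be treated together.

For $0<\alpha<\eta_2$ let $K,E$ be the complete elliptic integrals of modulus $m=\alpha/\eta_2$, and let $K',E'$ be the complementary ones. Set
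$$\tau=\frac{iK'}K,\qquad \rho=\eta_2^2\Big(1-\frac EK\Big),\qquad V(\alpha)=\eta_2^2\,m\,\frac{E-(1-m^2)K}{E}.$$
The function $V$ increases from $0$ to $\eta_2^2$. For $0\le v<\eta_2^2$ we take $\alpha=\eta_1$ if $v\le V(\eta_1)$, and $\alpha=V^{-1}(v)$ otherwise. The *active band* is $(\alpha,\eta_2)$.

Fix a compact interval $I\subset[0,\eta_2^2)$ containing none of the values $V(b_l)$, and let $v\in I$. Replacing $r$ by $-r$ replaces $z$ by $\bar z$, so we assume $r>0$ immediately to the right of $\alpha$. Let $a_1>\dots>a_n$ be the sign changes of $r$ in the active band, and put
$$\tilde r(\lambda)=r(\lambda)\prod_{j=1}^n\frac{a_j-\lambda}{a_j+\lambda}.\tag{1.3}$$
This coefficient is again of the form (1.2), and it is positive on the active band away from the $b_l$.

**The elliptic part.** Let $R=\sqrt{(\lambda^2-\alpha^2)(\lambda^2-\eta_2^2)}\sim\lambda^2$, with cuts $\pm[\alpha,\eta_2]$. On $\mathbb C\setminus[-\eta_2,\eta_2]$ define
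$$p=\int_{\eta_2}^\lambda\frac{s^2-\rho}{R(s)}ds,\qquad P=\Big(y+\frac t{4\alpha\eta_2}\Big)p-\frac{tR}{4\alpha\eta_2\lambda},$$
$$G=P+\phi p-\frac{\lambda R}{\pi}\int_\alpha^{\eta_2}\frac{\log\tilde r(s)\,ds}{|R(s)|(s^2-\lambda^2)},\qquad \phi=-\frac1\pi\int_\alpha^{\eta_2}\frac{\log\tilde r}{|R|}\,ds .$$
Write $k=|P_+'|$ on the active band. Put
$$Z=y+\frac t{4\alpha\eta_2}+\phi,\qquad d=\frac{\eta_2Z}{2K}+\frac\tau4,\qquad \mathcal T_0=\frac{\vartheta_3(d)^2}{\vartheta_2(d)^2},$$
$$z^{\rm ell}=\frac{\rho Z}{\alpha\eta_2}-\frac t8\Big(\frac1{\alpha^2}+\frac1{\eta_2^2}\Big)+\frac{\alpha\eta_2}\pi\int_\alpha^{\eta_2}\frac{\log\tilde r}{s^2|R|}ds-\frac1{2\alpha K}\Big(\frac{\vartheta_2'(d)}{\vartheta_2(d)}+\frac{i\pi}2\Big).\tag{1.4}$$

**The new phases.** Let
$$h(\lambda)=\Big(\frac{\lambda^2-\alpha^2}{\lambda^2-\eta_2^2}\Big)^{1/4}e^{-i\pi A/2}\,\frac{\vartheta_3(A-d)\vartheta_3(0)}{\vartheta_3(A)\vartheta_3(d)},\qquad A(\lambda)=\frac{\eta_2}{2K}\int_\lambda^\infty\frac{ds}{R(s)},$$
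with $h(\infty)=1$. For each sign change set
$$\nu_j=\frac1{2\pi}\log\Big|\frac{\chi(a_j+0)}{\chi(a_j-0)}\Big|,$$
$$\psi_j=\lim_{\epsilon\downarrow0}\Big[\operatorname{Im}G(a_j+i\epsilon)-\nu_j\log\big(2k(a_j)\epsilon\big)\Big]+\arg\Gamma\Big(\frac{1+\beta(a_j)}2+i\nu_j\Big),$$
$$q_j=h_+(a_j)e^{i\psi_j}+h_-(a_j)e^{-i\psi_j}.\tag{1.5}$$
We show in Section 5 that $q_j\ne0$ and that
$$\psi_j=-\int_{a_j}^{\eta_2}k\,ds-\nu_j\log|y|+c_j(v),\qquad c_j\in C(I).\tag{1.6}$$

Finally let
$$\mathcal M_{a,\omega}(\lambda,w)=\omega\,\frac{aw-\lambda\omega}{a\omega-\lambda w}.$$
Starting from $w_l^{(0)}=\mathcal T_0\,q_l/\bar q_l$, define unimodular numbers for $j=1,\dots,n$ by
$$\omega_j=w_j^{(j-1)},\qquad w_l^{(j)}=\mathcal M_{a_j,\omega_j}\big(a_l,w_l^{(j-1)}\big)\quad(l>j),\qquad \mathcal T_j=\frac{\omega_j^2}{\mathcal T_{j-1}}.\tag{1.7}$$

**Theorem 1 (Large-space and long-time asymptotics).** *Let $r$ be of the form (1.2).*

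*(a) If $\theta_*=\min_\Sigma\theta\to+\infty$, then $z=y+\mathcal O(e^{-2\theta_*})$. This covers $y\to+\infty$ at fixed $t$, and $t\to+\infty$ with fixed $\xi>-\eta_2^{-2}$.*

*(b) As $y\to-\infty$, uniformly for $v\in I$,*
$$x+iu=z^{\rm ell}+\sum_{j=1}^n\frac{1-\omega_j}{a_j}+\mathcal O\Big(\frac1{|y|}\Big),\qquad z_y=\mathcal T_n+\mathcal O\Big(\frac1{|y|}\Big).\tag{1.8}$$

For $n=0$ this gives the elliptic asymptotics of [1, Theorems 1 and 2], in a different theta-function normalization and without the restrictions $\beta\ge0$. Each active sign change adds a rotating link of length $1/a_j$.

The next theorem shows that these links cannot be absorbed into another elliptic wave. Write $z_y=e^{i\Theta}$, with $\Theta$ continuous and $\Theta\to0$ as $y\to+\infty$. Then $\mathcal N=-\Theta/2\pi$ is the signed number of loops on $(y,\infty)$. We have $\Theta_{yt}=\sin\Theta$, so every travelling wave satisfies a pendulum equation
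$$\Theta''=B\sin\Theta,\qquad B\in\mathbb R.\tag{1.9}$$
A *limit profile* is a locally uniform limit of functions $s\mapsto z_y(y_l+s,t_l)$, where $y_l\to-\infty$ and $v_l\in I$.

**Theorem 2 (Loop count and limit profiles).**

*(a) As $y\to-\infty$, uniformly for $v\in I$,*
$$\mathcal N=\frac1\pi\int_\alpha^{\eta_2}k(s)\operatorname{sgn}r(s)\,ds-\frac2\pi\sum_{j=1}^n(-1)^{n-j}\nu_j\log|y|+\mathcal O(1).$$

*(b) If $n=0$, every limit profile satisfies an equation (1.9). If $n\ge1$, none does.*

*(c) Fix $t\ge0$, so that eventually $\alpha=\eta_1$, and put $\kappa_j=\int_{a_j}^{\eta_2}(s^2-\rho)|R|^{-1}ds$. Suppose that $\pi\eta_2/2K,\kappa_1,\dots,\kappa_n$ are rationally independent, which holds for almost all $(a_1,\dots,a_n)$. Then the set of limit profiles at time $t$ is homeomorphic to the torus $\mathbb T^{n+1}$.*

A phase appears when the moving edge $\alpha$ crosses a sign change. For a simple zero, the crossing is described without loss of accuracy.

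**Theorem 3 (Creation of a phase).** *Let $r$ be analytic at $a\in(\eta_1,\eta_2)$, with $r(a)=0$ and $r'(a)<0$. Let $a_1>\dots>a_{n-1}$ be its sign changes in $(a,\eta_2)$, put $a_n=-a$, and define $\tilde r$ by (1.3). Near $\alpha$, for $\operatorname{Im}\lambda>0$, write*
$$P-P_+(\alpha)=\tfrac23\zeta^{3/2},\qquad \varsigma=G-\tfrac23\zeta^{3/2}-\tfrac12\log\tilde r,$$
*where $\zeta$ is conformal and positive to the left of $\alpha$. Keep (1.5) for $j<n$, and let $iq_n$ be the value at $\lambda=a+i0$ of*
$$\zeta^{1/4}\big(h(\lambda)e^{\varsigma}+ih(-\lambda)e^{-\varsigma}\big)\operatorname{Ai}(\zeta)+\zeta^{-1/4}\big(h(\lambda)e^{\varsigma}-ih(-\lambda)e^{-\varsigma}\big)\operatorname{Ai}'(\zeta).$$
*Then (1.8) holds uniformly for $v$ in a fixed neighbourhood of $V(a)$.*

**Notations.** The $\sigma_j$ are the Pauli matrices, $\mathcal L[c]=\begin{pmatrix}1&0\\c&1\end{pmatrix}$ and $\mathcal U[c]=\mathcal L[c]^T$. Subscripts $\pm$ denote limits from $\pm\operatorname{Im}\lambda>0$, and $f^*(\lambda)=\overline{f(\bar\lambda)}$. The function $\vartheta_3(s)$ is $\sum_{l\in\mathbb Z}e^{\pi i\tau l^2+2\pi ils}$, and $\vartheta_2$ is the same sum over $\mathbb Z+\frac12$. We use
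$$\vartheta_3(s-\tau)=e^{2\pi is-\pi i\tau}\vartheta_3(s),\qquad \vartheta_3(s-\tfrac\tau2)=e^{\pi is-\pi i\tau/4}\vartheta_2(s),\qquad \frac{\vartheta_2(0)}{\vartheta_3(0)}=\sqrt m .\tag{1.10}$$
Since $\bar d=d-\tau/2$, the second identity gives $|\mathcal T_0|=1$.

## 2. Solvable Riemann–Hilbert models

We record three classical models, written before lenses are opened. Each uses a local variable $\zeta(\lambda)$ that is real on the real axis, and $\pm$ still refers to the half-planes of $\lambda$. The band is $\zeta<0$ in the first two models and $\zeta\in\mathbb R\setminus\{0\}$ in the third.

A model consists of a weight $W$, an exponent $X$, a scalar $\mathfrak e$ and matrices $\Lambda,\Phi$. On the band, $\mathfrak e_+\mathfrak e_-=W$ and $\Lambda_+=\Lambda_-i\sigma_1$. The matrix $\Phi$ has two properties.

- **(M1)** It is analytic off $\mathbb R$, has constant nonzero determinant, and satisfies $\Phi_+=\Phi_-\mathcal L[iW]$. Its second column is entire and its first is $o(1/\zeta)$ at $0$.
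- **(M2)** After right multiplication by $\mathcal U[\pm i/W]$ in the sectors of angle $\pi/4$ on the $\pm$ side of the band, it equals $\Lambda(\mathbb I+\mathcal O(1/X))\mathfrak e^{\sigma_3}$ as $\zeta\to\infty$. Here $W$ is continued analytically from the band.

### 2.1. The Airy parametrix

This is the model of [17]. The map $\zeta(\lambda)$ exchanges the half-planes, $W=1$, $X=\frac23\zeta^{3/2}$ and $\mathfrak e=e^X$. For $\pm\operatorname{Im}\lambda>0$,
$$\Phi=\sqrt\pi\begin{pmatrix}\frac12(\operatorname{Bi}\pm i\operatorname{Ai})&\operatorname{Ai}\\ \frac12(\operatorname{Bi}'\pm i\operatorname{Ai}')&\operatorname{Ai}'\end{pmatrix},\qquad \Lambda=\frac12\zeta^{-\sigma_3/4}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$

### 2.2. The modified Bessel parametrix

This is the model of [18], for $\beta>-1$. Let $\varepsilon=1$ if $\zeta(\lambda)$ preserves the half-planes, and $\varepsilon=-1$ otherwise. Take $W=|\zeta|^\beta\mathbf 1_{\zeta<0}$, $X=-\sqrt\zeta$ and $\mathfrak e=\zeta^{\beta/2}e^X$. With the Bessel functions evaluated at $\sqrt\zeta$,
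$$\Phi=\sqrt{2\pi}\begin{pmatrix}-\frac\varepsilon\pi K_\beta&I_\beta\\-\frac\varepsilon\pi\sqrt\zeta K_\beta'&\sqrt\zeta I_\beta'\end{pmatrix}\zeta^{\beta\sigma_3/2},\qquad \Lambda=\zeta^{-\sigma_3/4}\begin{pmatrix}-\varepsilon&1\\\varepsilon&1\end{pmatrix}.$$

### 2.3. The confluent hypergeometric parametrix

This model goes back to [19, 20]. We derive it because its value at the origin enters our leading term.

Let $\beta>-1$, $\nu\in\mathbb R$ and $\mu=\beta/2+i\nu$. The half-planes are preserved, $X=\pm i\zeta$, and $W=|2\zeta|^\beta e^{\pi\nu\operatorname{sgn}\zeta}$. Above the axis take $\mathfrak e=e^{i\zeta}(-2i\zeta)^\mu$ and $\Lambda=\mathbb I$. Below it take $\mathfrak e=e^{-i\zeta}(2i\zeta)^{\bar\mu}$ and $\Lambda=-i\sigma_1$. With Tricomi's function $U$, set
$$\mathbf a=e^{i\zeta}\begin{pmatrix}U(\bar\mu,1+\beta,-2i\zeta)\\-i\frac{\Gamma(1+\bar\mu)}{\Gamma(\mu)}U(1+\bar\mu,1+\beta,-2i\zeta)\end{pmatrix},\qquad \mathbf b=\sigma_1\mathbf a^*,$$
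$$\mathbf c=\frac{e^{i\zeta}}{\Gamma(1+\beta)}\begin{pmatrix}-i\Gamma(1+\mu)\,{}_1F_1(\bar\mu;1+\beta;-2i\zeta)\\ \Gamma(1+\bar\mu)\,{}_1F_1(1+\bar\mu;1+\beta;-2i\zeta)\end{pmatrix}.$$
Put $\mathbf f^{\rm up}=(-2i\zeta)^\beta\mathbf a$ and $\mathbf f^{\rm low}=-i(2i\zeta)^\beta\mathbf b$. Define $\Phi=(\mathbf f^{\rm up},\mathbf c)$ above the axis and $\Phi=(\mathbf f^{\rm low},\mathbf c)$ below it.

Kummer's connection formula [21, §13.2] reads
$$\frac{{}_1F_1(a;b;s)}{\Gamma(b)}=\frac{e^{\mp\pi ia}}{\Gamma(b-a)}U(a,b,s)+\frac{e^{\pm\pi i(b-a)}}{\Gamma(a)}e^sU(b-a,b,e^{\pm\pi i}s).$$
It gives $\mathbf c=-ie^{\mp\pi i\bar\mu}\mathbf a+e^{\pm\pi i\mu}\mathbf b$ for $\pm\operatorname{Re}\zeta>0$. Equivalently, $\mathbf f^{\rm up}-\mathbf f^{\rm low}=iW\mathbf c$, which is the jump in (M1).

The lens factor therefore turns the second column into $i\mathbf f^{\rm low}/W$ above the axis and $-i\mathbf f^{\rm up}/W$ below it. Outside the sectors, omitting this factor makes an exponentially small relative change. Thus (M2) follows from $U(a,b,s)=s^{-a}(1+\mathcal O(1/s))$ for $|\arg s|\le\pi$.

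At the origin the first column is $\mathcal O(|\zeta|^{\min(\beta,0)}\log|\zeta|)$, so $\det\Phi=1$ by Liouville's theorem. For $\beta>0$ we have $s^\beta U(a,1+\beta,s)\to\Gamma(\beta)/\Gamma(a)$ as $s\to0$. Hence
$$\mathbf f^{\rm up}(0)=\Gamma(\beta)\begin{pmatrix}1/\Gamma(\bar\mu)\\-i/\Gamma(\mu)\end{pmatrix}.\tag{2.1}$$

## 3. The $g$-function

The difference $\theta-P$ is a closed form of the function $tg$ of [1], and it remains meaningful at $t=0$. The monotonicity of $V$ follows because $E$ decreases in $m$ and $\frac d{dm}(E-(1-m^2)K)=mK$.

**Proposition 1.** *The functions $P$ and $G$ are odd, with $P^*=P$ and $G^*=G$. The difference $G-\theta$ is bounded at $0$ and vanishes at $\infty$. Moreover,*
$$G_++G_-=\log\tilde r\ \text{ on }(\alpha,\eta_2),\qquad G_+-G_-=\frac{i\pi\eta_2Z}K\ \text{ on }(-\alpha,\alpha).\tag{3.1}$$
*On the active band, $k>0$ and $P_+(\lambda)=-i\int_\lambda^{\eta_2}k$. On both sides of it, nearby, $\operatorname{Re}P<0$. If $\alpha>\eta_1$, then $\operatorname{Re}P>0$ on $[\eta_1,\alpha)$.*

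*Proof.* We have $R=-|R|$ on $(-\alpha,\alpha)$ and $R_+=i|R|$ on $(\alpha,\eta_2)$. The choice of $\rho$ gives $\int_0^\alpha(s^2-\rho)R^{-1}ds=0$. Hence $p$ is odd, $p=\lambda+\mathcal O(1/\lambda)$, and $p_++p_-=0$ on both cuts. By Legendre's relation,
$$p_+(0)=p_+(\alpha)=i\eta_2\Big(E'-K'+\frac{EK'}K\Big)=\frac{i\pi\eta_2}{2K}.$$
The Plemelj formula now gives (3.1). The integral term in $G$ is $-\phi\lambda+\mathcal O(1/\lambda)$ at infinity, and $R(0)=-\alpha\eta_2$. This gives the claims about $G-\theta$.

Differentiation yields $P'=yQ/R$, where
$$Q=\lambda^2-\rho\Big(1-\frac v{\alpha\eta_2}\Big)-\frac{v\alpha\eta_2}{\lambda^2},\qquad Q(\alpha)=\frac{\eta_2^2-\rho}{\alpha\eta_2}\big(V(\alpha)-v\big).$$
Here $Q'>0$ on $(0,\infty)$. Also $Q(\alpha)>0$ for $v<V(\eta_1)$, and $Q(\alpha)=0$ otherwise. So $P_+'=ik$ with $k=|y|Q/|R|>0$, and the Cauchy–Riemann equations give the sign near the band. If $\alpha>\eta_1$, then $\operatorname{Re}P=-|y|\int_\lambda^\alpha Q/|R|>0$ on $[\eta_1,\alpha)$. ∎

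## 4. Riemann–Hilbert problem for the signed gas

In this section $r$ is any real function in $L^1(\Sigma)$. Consider the scalar equation
$$F=1+\mathcal CF,\qquad \mathcal Cf(\lambda)=\frac i{2\pi}\int_\Sigma\frac{r(s)e^{-2\theta(s)}f(-s)}{s-\lambda}\,ds.\tag{4.1}$$

**Proposition 2.** *Equation (4.1) has a unique solution, and it is real-analytic in $(y,t)\in\mathbb R^2$. It satisfies*
$$F(\lambda)F^*(-\lambda)+F^*(\lambda)F(-\lambda)=2.\tag{4.2}$$
*Put $z=x+iu=y+F'(0)/F(0)$ and $w=F/(F^*F(0)^2)$. Then $|z_y|=1$ and*
$$z_y=w(\infty)=F(0)^{-2},\qquad w_y=\lambda\Big(z_y-\frac{w^2}{z_y}\Big),\qquad \Theta_t=u,\qquad x_t=-\frac{u^2}2.\tag{4.3}$$
*For $r$ of the form (1.2), $z$ is the gas of Problem 1.*

*Proof.* For $f(s)=F(-s)\in C(\Sigma)$ the equation reads $f=1+i\mathcal Kf$. Here $\mathcal K$ is the compact operator with kernel $r(s)e^{-2\theta(s)}/(2\pi(s+\lambda))$.

Suppose $f=i\mathcal Kf$. Multiplying by $re^{-2\theta}\bar f$ and integrating gives
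$$\int_\Sigma re^{-2\theta}|f|^2ds=\frac i{2\pi}\int_0^\infty\Big|\int_\Sigma e^{-\sigma s}re^{-2\theta}f\,ds\Big|^2d\sigma .$$
The left side is real and the right side imaginary, so the inner integral vanishes. Then $\mathcal Kf=0$ and $f=0$. The Fredholm alternative gives existence, uniqueness and analyticity.

Let $c_r(\lambda)=\frac1{2\pi}\int_\Sigma\frac{r(s)}{s-\lambda}ds$. Both $F-ic_re^{-2\theta}F(-\lambda)$ and $F^*+ic_re^{-2\theta}F^*(-\lambda)$ are analytic near $\Sigma$. So the even function in (4.2) is entire, and it equals its value $2$ at infinity. In particular $|F(0)|=1$.

Define $Y$ by
$$(1,i)Y=\big(F(\lambda),\,iF(-\lambda)\big),\qquad (1,-i)Y=\big(F^*(\lambda),\,-iF^*(-\lambda)\big).\tag{4.4}$$
For $r$ as in (1.2) this matrix solves Problem 1. It has determinant $1$ by (4.2), so it is the only solution by Liouville's theorem. The matrix $Y(0)$ is a rotation, and $M$ is real and symmetric because $Y(-\lambda)^TY(\lambda)=\mathbb I$. Therefore $M_{11}+iM_{12}=F'(0)/F(0)$.

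It remains to prove (4.3). Let $\hat F=F/F(0)$. For each of the four functions
$$f=\lambda\hat F^*,\qquad \hat F^*/\lambda,\qquad \hat F_y+\lambda\hat F,\qquad \hat F_t+\hat F/4\lambda,$$
equation (4.1) shows that $f-\mathcal Cf$ is a Laurent polynomial. By uniqueness, a combination of them that is bounded at $0$ and $\infty$ is a multiple of $\hat F$. Evaluating the multiple at $0$, we find
$$\hat F_y+\lambda\hat F=\lambda F(0)^{-2}\hat F^*,\qquad \hat F_t+\frac{\hat F-\hat F^*}{4\lambda}=\frac{iu}2\hat F.$$
The first equation gives $z_y$ at order $\lambda$, and it gives the Riccati equation for $w=\hat F/\hat F^*$. The second gives $\Theta_t=u$ at $\lambda=\infty$, and its real part at order $\lambda$ gives $x_t$. ∎

Where $x_y\neq0$ we have $u_x=\tan\Theta$, and (4.3) is equation (1.1). Note also that $F^*$ solves (4.1) for $-r$, which justifies our sign normalization.

*Proof of Theorem 1(a).* We have $\|\mathcal K\|\le C\|r\|_{L^1}e^{-2\theta_*}$. The Neumann series gives $F=1+\mathcal O(e^{-2\theta_*})$ near $\lambda=0$. ∎

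The next proposition removes a sign change. Tildes mark the objects attached to $\tilde r$.

**Proposition 3 (Darboux transformation inside the band).** *Let $a\ne0$ be real. Suppose that both $r$ and $\tilde r=\frac{a-\lambda}{a+\lambda}\,r$ belong to $L^1(\Sigma)$. Then the two-sided limit $\tilde F(a)=\lim_{\epsilon\to0}\tilde F(a+i\epsilon)$ exists and is nonzero. The number $\omega=\tilde w(a)$ is unimodular, and*
$$z=\tilde z+\frac{1-\omega}a,\qquad w(\lambda)=\mathcal M_{a,\omega}(\lambda,\tilde w(\lambda)),\qquad z_y=\frac{\omega^2}{\tilde z_y}.$$

*Proof.* All limits $\lambda\to a$ are vertical. By dominated convergence, the Cauchy transform of an $L^1$ function is $o(1/|\lambda-b|)$ as $\lambda$ tends vertically to a real point $b$.

If $a>0$, then $\tilde r/(s-a)\in L^1$, so $\tilde F(a)$ exists. It is nonzero by (4.2), since $\tilde F$ is analytic at $-a$. If $a<0$, then $\tilde F$ is analytic at $a$, and a zero there would make the left side of (4.2) tend to $0$.

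Put $\Omega=\tilde F(a)/\overline{\tilde F(a)}$ and
$$f(\lambda)=\frac{a\tilde F(\lambda)-\lambda\Omega\tilde F^*(\lambda)}{a-\lambda}.$$
The numerator tends to zero at $a$, so $f$ is analytic off $\Sigma$. By (4.1), the numerator is a linear polynomial plus $\frac i{2\pi}$ times the Cauchy transform of
$$\tilde re^{-2\theta}\big(a\tilde F(-s)+s\Omega\tilde F^*(-s)\big)=(a-s)\,re^{-2\theta}f(-s).$$
Since $\frac{a-s}{s-\lambda}=\frac{a-\lambda}{s-\lambda}-1$, the numerator equals $\ell(\lambda)+(a-\lambda)\mathcal Cf$, with $\ell$ linear.

Letting $\lambda\to a$ gives $\ell(a)=0$. Hence $f=\Omega+\mathcal Cf$, and $f=\Omega F$ by uniqueness. Dividing by $f(0)=\tilde F(0)$, we obtain
$$(a-\lambda)\frac{F}{F(0)}=a\frac{\tilde F}{\tilde F(0)}-\lambda\omega\Big(\frac{\tilde F}{\tilde F(0)}\Big)^*.$$
The three formulas follow from this identity. ∎

## 5. Large-space and long-time asymptotics

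We apply the Deift–Zhou method [16, 17] to the solution $\tilde Y$ for $\tilde r$, following the scheme of [1, 4]. Theorems 1(b) and 3 are proved together. In the setting of Theorem 3, $\tilde r$ is analytic and positive at $a$, so $a$ is not one of its singular points. All estimates are uniform in $v$ by compactness.

### 5.1. Riemann–Hilbert problems for $T$ and $S$

Let $T=\tilde Ye^{(\theta-G)\sigma_3}$ and $\Delta=-\pi\eta_2Z/K$. By Proposition 1, $T(\infty)=\mathbb I$ and $T$ is bounded at $0$. Its jump on $(-\eta_1,\eta_1)$ is $e^{i\Delta\sigma_3}$. On $(\eta_1,\alpha)$ the jump has the additional lower-left entry $i\tilde re^{-G_+-G_-}$. On the active band it is
$$\mathcal U[-ie^{2G_-}/\tilde r]\;i\sigma_1\;\mathcal U[-ie^{2G_+}/\tilde r].$$

Open lenses between consecutive singular points and endpoints of the active band. Put $S=T\,\mathcal U[\pm ie^{2G}/\tilde r]$ in the upper and lower lenses, and $S=T$ outside them. Every construction in $\operatorname{Re}\lambda<0$ is fixed by the $\sigma_2$ symmetry.

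The jump of $S$ on $\pm(\alpha,\eta_2)$ is $i\sigma_1$. Away from the singular points and endpoints, Proposition 1 shows that the off-diagonal jump entries on the lens boundaries and on $\pm(\eta_1,\alpha)$ are $\mathcal O(e^{-c|y|})$.

### 5.2. The outer parametrix

Let $\delta$ be the fourth root in the definition of $h$. For $\lambda\in(\alpha,\eta_2)$ we have $A_\pm(\lambda)=A_\pm(-\lambda)+1$ and $\delta_\pm(\lambda)=\mp i\delta_\pm(-\lambda)$. On $(-\alpha,\alpha)$ we have $A_+=A_--\tau$. With (1.10), this gives
$$h_\pm(\lambda)=\mp h_\pm(-\lambda)\ \text{ on }(\alpha,\eta_2),\qquad h_+=e^{i\Delta}h_-\ \text{ on }(-\alpha,\alpha).\tag{5.1}$$
The factor $\vartheta_3(A)$ vanishes only at $\pm\alpha$, like a square root. The factor $\vartheta_3(d)$ is bounded away from zero, since $d\in\mathbb R+\tau/4$.

Define $N$ by (4.4) with $h$ in place of $F$. By (5.1), it has jump $i\sigma_1$ on $\pm(\alpha,\eta_2)$ and $e^{i\Delta\sigma_3}$ on $(-\alpha,\alpha)$. It satisfies $N(\infty)=\mathbb I$ and $N^*=N$, and it has at most inverse fourth-root singularities. Hence $\det N=1$. On the active band, by (5.1), this identity reads
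$$|h_-|^2-|h_+|^2=2.\tag{5.2}$$
In particular, the numbers (1.5) do not vanish.

### 5.3. Local parametrices and the error matrix

Let $b$ be an endpoint of the active band or a singular point of $\tilde r$ inside it. In a small fixed disc around $b$ we use:

- the Airy model if $b=\alpha>\eta_1$;
- the Bessel model if $b=\eta_2$ or $b=\alpha=\eta_1$;
- the model of Section 2.3 at interior points.

The parameter $\beta$ is the exponent of $\tilde r$ at $b$, and $e^{2\pi\nu}$ is the ratio of its right and left coefficients there. The equation $X(\zeta)=P-P_\pm(b)$ defines a conformal variable, by the formula $P'=yQ/R$. On the boundary of the disc, $|X|\asymp|y|$. Inside the disc we let the lens boundaries follow the rays in (M2).

Write $\tilde r=\varrho^2W(\zeta)$, with $\varrho$ analytic and positive on the real axis, and put
$$\varsigma=G-\log(\varrho\,\mathfrak e),\qquad H=Ne^{\varsigma\sigma_3}\Lambda^{-1}.$$
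The constants $P_\pm(b)$ are imaginary. The Szegő factor satisfies $|e^{G-P}|\asymp|\lambda-b|^{\beta/2}$, by the standard local behaviour of Cauchy integrals. So $e^{\pm\varsigma}$ are bounded in the disc, uniformly in $y$.

By (3.1), $\varsigma_++\varsigma_-=0$ on the band. Thus $Ne^{\varsigma\sigma_3}$ has jump $i\sigma_1$ there, and it has no other jump in the disc. So $H$ has no jump and is $\mathcal O(|\lambda-b|^{-1/2})$, which makes it analytic.

Define the parametrix in the disc as $\Pi=H\Phi\varrho^{\sigma_3}e^{-G\sigma_3}$, multiplied by the same lens factors as $S$. Then
$$S\Pi^{-1}=\tilde Ye^{\theta\sigma_3}(H\Phi\varrho^{\sigma_3})^{-1}.\tag{5.3}$$
By (M1) this matrix has no jump. Each of its terms pairs a first-column entry of one factor with a second-column entry of the other, so it is $o(|\lambda-b|^{-1})$. It is therefore analytic. By (M2), $\Pi N^{-1}=\mathbb I+\mathcal O(1/|y|)$ on the circle.

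If $\alpha>\eta_1$, we must also handle the singular points to the left of $\alpha$, where $\tilde r$ may be unbounded. Choose $b'<\alpha$ to the right of all of them. Take a thin neighbourhood of $[\eta_1,b']$, disjoint from the Airy disc, on whose closure $\operatorname{Re}P\ge c|y|$. In it set $\Pi=N\mathcal L[c_{\tilde r}e^{-2G}]$. Then
$$S\Pi^{-1}=\big(\tilde Ye^{\theta\sigma_3}\mathcal L[-c_{\tilde r}]\big)\big(Ne^{G\sigma_3}\big)^{-1}$$
is a product of analytic matrices. The function $c_{\tilde r}$ is bounded on the boundary, so $\Pi N^{-1}=\mathbb I+\mathcal O(e^{-c|y|})$ there. This step removes the conditions $\beta\ge0$.

Set $\Pi=N$ elsewhere, and let $\mathcal E=S\Pi^{-1}$. Its jumps are $\mathbb I+\mathcal O(1/|y|)$ on a bounded contour that avoids the origin. The small-norm theorem [17] gives
$$\mathcal E=\mathbb I+\mathcal O(1/|y|),\tag{5.4}$$
uniformly at any fixed positive distance from the contour.

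### 5.4. Proofs of Theorems 1(b) and 3

*Values at $0$ and $\infty$.* Near these points $\tilde F=(h+\mathcal O(1/|y|))e^{G-\theta}$. At $0$ we continue $h$ and $G$ analytically from above. There $A=\sigma-\tau/2$, with $\sigma=\lambda/(2\alpha K)+\mathcal O(\lambda^3)$. By (1.10),
$$h=\delta\,e^{i\Delta/2-i\pi\sigma/2}\,\frac{\vartheta_2(\sigma-d)\vartheta_3(0)}{\vartheta_2(\sigma)\vartheta_3(d)},\qquad \delta(0)=\sqrt m .$$
We have $(G-\theta)(0)=-i\Delta/2$. Expanding $R$ at $0$ shows that $y+(G-\theta)'(0)$ is the sum of the first three terms of (1.4). Taking the value and the logarithmic derivative of $\tilde F$, we obtain
$$\tilde z=z^{\rm ell}+\mathcal O(1/|y|),\qquad \tilde z_y=\mathcal T_0+\mathcal O(1/|y|).\tag{5.5}$$
Since $G^*=G$, we also have, in a fixed neighbourhood of $\infty$,
$$\tilde w=\mathcal T_0\,h/h^*+\mathcal O(1/|y|).\tag{5.6}$$

*Values at a sign change $a_j>0$.* The exponent of $\tilde r$ at $a_j$ is $1+\beta(a_j)>0$, so $\mu=\frac12(1+\beta(a_j))+i\nu_j$. The function $\varsigma$ has bounded real part and imaginary boundary values, so it continues analytically from the upper half-disc. Since $-2i\zeta(a_j+i\epsilon)\sim2k(a_j)\epsilon$, the limit defining $\psi_j$ exists, and
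$$\varsigma_+(a_j)=i\big(\psi_j-\arg\Gamma(\mu)\big).$$
The function $\varsigma-P_+(a_j)+i\nu_j\log|y|$ depends on $(y,t)$ only through $v$, and it does so continuously. This proves (1.6).

By (5.3), $\tilde F(a_j)$ is a positive multiple of $(1,i)\mathcal E(a_j)H(a_j)\mathbf f^{\rm up}(0)$. The columns of $N$ satisfy $-iN_{2+}=N_{1-}=\overline{N_{1+}}$. So by (2.1), $H(a_j)\mathbf f^{\rm up}(0)$ is a positive multiple of the real vector
$$\mathbf v=N_{1+}(a_j)e^{i\psi_j}+N_{1-}(a_j)e^{-i\psi_j},\qquad (1,i)\mathbf v=q_j .$$
Because $\mathbf v$ is real, $|\mathbf v|=|q_j|$. Hence (5.4) gives $(1,i)\mathcal E(a_j)\mathbf v=q_j(1+\mathcal O(1/|y|))$, and
$$\tilde w(a_j)=\mathcal T_0\,q_j/\bar q_j+\mathcal O(1/|y|).\tag{5.7}$$

*The value at $a_n=-a$ in Theorem 3.* For $v$ near $V(a)$, the point $a$ lies well inside the Airy disc. By (4.4) and the second column of (5.3), $i\tilde F(-a)$ is a positive multiple of $(1,i)\mathcal E(a)\mathbf v$, where now
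$$\mathbf v=H(a)\begin{pmatrix}\operatorname{Ai}(\zeta(a))\\ \operatorname{Ai}'(\zeta(a))\end{pmatrix},\qquad (1,i)\mathbf v=iq_n.$$
This vector is real because $H^*=H$. It is nonzero because $H$ is invertible and $\operatorname{Ai}$ has only simple zeros. The same argument gives (5.7) for $j=n$, with no restriction on the size of $\zeta(a)$.

*Restoring the signs.* Put
$$r^{(j)}=r\prod_{l>j}\frac{a_l-\lambda}{a_l+\lambda}.$$
These functions are integrable, $r^{(0)}=\tilde r$ and $r^{(n)}=r$. Apply Proposition 3 to each pair $r^{(j-1)},r^{(j)}$. It shows that $z-\tilde z=\sum(1-\omega_j)/a_j$ and $z_y=\mathcal T_n$ hold exactly when the recursion (1.7) is started from $\tilde w(a_l)$ and $\tilde z_y$.

On unimodular data, each denominator in the Möbius maps has modulus at least $\big||a_j|-|a_l|\big|>0$. The recursion is therefore Lipschitz, and (5.5) and (5.7) give (1.8). ∎

## 6. Loop count and limit profiles

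### 6.1. Proof of Theorem 2(a)

The region $\{v\in I,\ y\le-y_0\}$ is connected, and $z_y/\mathcal T_n$ is close to $1$ on it for large $y_0$. So $\Theta=\arg\mathcal T_n+\mathcal O(1)$, where all arguments are taken continuous.

By Jacobi's product formulas, $\vartheta_3$ has bounded argument on each horizontal line with $|\operatorname{Im}s|<\frac12\operatorname{Im}\tau$. The same holds for $e^{i\pi d}\vartheta_2(d)$ on $\mathbb R+\tau/4$. Hence
$$\arg\mathcal T_0=2\pi\operatorname{Re}d+\mathcal O(1)=-2\int_\alpha^{\eta_2}k\,ds+\mathcal O(1).$$
Since $0<\operatorname{Im}A_-(a_j)<\frac12\operatorname{Im}\tau$, the argument of $h_-(a_j)$ is bounded. By (5.2), the second term of $q_j$ is larger in modulus than the first. So $\arg q_j=-\psi_j+\mathcal O(1)$.

For $0<\lambda<a$ and $|w|=|\omega|=1$, the identity
$$\mathcal M_{a,\omega}(\lambda,w)=w\,\frac{1-\lambda\omega/(aw)}{1-\lambda w/(a\omega)}$$
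shows that $\mathcal M$ changes the argument by less than $\pi$. The $a_j$ decrease, so this applies at every step of (1.7). With (1.6) we get
$$\arg\omega_j=-2\int_\alpha^{a_j}k\,ds+2\nu_j\log|y|+\mathcal O(1).$$
The result now follows from
$$\arg\mathcal T_n=(-1)^n\arg\mathcal T_0+2\sum_j(-1)^{n-j}\arg\omega_j$$
and the identity $\operatorname{sgn}r=(-1)^n+2\sum_j(-1)^{n-j}\mathbf 1_{s<a_j}$ on the active band. ∎

### 6.2. Proof of Theorem 2(b)

Each of the phases $\operatorname{Re}d$ and $\psi_j$ has the form $|y|f_1(v)+c\log|y|+f_2(v)$, with $f_1$ smooth and $f_2$ continuous. Given a limit profile $\mathcal T(s)=e^{i\Theta(s)}$, pass to a subsequence along which $v$, $\operatorname{Re}d\bmod1$ and $\psi_j\bmod\pi$ converge. The phases at $(y_l+s,t_l)$ then converge to affine functions of $s$. The profile is $\mathcal T_n$ evaluated on these functions.

If $n=0$, then $\mathcal T=\operatorname{dc}^2(2Kd)/m$. The identity $(\log\operatorname{dc})''=\operatorname{dc}^2-m^2\operatorname{cd}^2$ gives (1.9).

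Let $n\ge1$. Define meromorphic functions off the cuts by
$$\mathsf w_0=\mathcal T_0h/h^*,\qquad \mathsf w_j(\lambda)=\mathcal M_{a_j,\omega_j}(\lambda,\mathsf w_{j-1}(\lambda)),\qquad \mathsf w=\mathsf w_n.$$
By (5.6) and Proposition 3, $w(\lambda;y_l+s,t_l)\to\mathsf w(\lambda;s)$ near $\lambda=\infty$, locally uniformly in $s$. Passing to the limit in the integrated form of (4.3) gives
$$\partial_s\mathsf w=\lambda(\mathcal T-\mathsf w^2/\mathcal T),\qquad \mathsf w(\infty)=\mathcal T.\tag{6.1}$$

By (5.2), $|\mathsf w_{0+}|<1$ on the active band. For real $\lambda\ne\pm a$, the map $\mathcal M_{a,\omega}(\lambda,\cdot)$ is an invertible Möbius map preserving the unit circle. On the other hand, $\mathcal M_{a,\omega}(a,w)=-\omega$ for every $w\ne\omega$. Therefore
$$|\mathsf w_+|\ne1\ \text{ on }(\alpha,\eta_2)\setminus\{a_1,\dots,a_n\},\qquad \mathsf w_{j+}(a_j)=-\omega_j.\tag{6.2}$$

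Suppose now that (1.9) holds. Put
$$c=\lambda\mathcal T-\frac B{4\lambda},\qquad J=\frac c{\mathsf w}-c^*\mathsf w-i\Theta'.$$
Differentiating with (6.1) gives
$$\partial_sJ=-\lambda\Big(\frac{\mathcal T}{\mathsf w}+\frac{\mathsf w}{\mathcal T}\Big)J+i(B\sin\Theta-\Theta''),$$
and the last term vanishes. The function $J$ is analytic at $\lambda=\infty$, where the bracket equals $2$. Comparing powers of $\lambda$ shows successively that all Taylor coefficients of $J$ vanish. So $J\equiv0$, and on the active band
$$\bar c\,\mathsf w_+^2+i\Theta'\mathsf w_+-c=0.$$

Fix $s$ and let $D(\lambda)=4|c|^2-\Theta'^2$. This equals $4\lambda^2+B^2/(4\lambda^2)$ plus a constant, so it is convex on $(0,\infty)$. If $D\ge0$ and $c\ne0$, both roots of the quadratic are unimodular. The function $c$ has at most one positive zero. By (6.2), $D<0$ on the active band outside a finite set, and by convexity $D<0$ on all of it.

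But $|\mathsf w_+(a_n)|=1$ and $J=0$ give $|\Theta'|\le2|c(a_n)|$, that is, $D(a_n)\ge0$. This is a contradiction. ∎

### 6.3. Proof of Theorem 2(c)

At fixed $t$, the point $(\operatorname{Re}d,\psi_1/\pi,\dots,\psi_n/\pi)\in\mathbb T^{n+1}$ follows the linear flow with velocity
$$\Big(\frac{\eta_2}{2K},\frac{\kappa_1}\pi,\dots,\frac{\kappa_n}\pi\Big),$$
up to $o(1)$ on bounded $y$-intervals. Each $\kappa_j$ is a smooth function of $a_j$ with nonzero derivative, so rational independence holds almost everywhere.

Under this condition the flow is minimal, and every point of the torus is a limit point as $y\to-\infty$. The map from the torus to the set of limit profiles is thus continuous and onto. It remains to prove that it is injective.

By (6.1), the profile determines the Taylor coefficients of $\mathsf w_n$ at infinity recursively, and hence determines $\mathsf w_n$. By (6.2), it determines $\omega_n=-\mathsf w_{n+}(a_n)$. Inverting the Möbius map gives $\mathsf w_{n-1}$. Repeating this step recovers all the $\omega_j$ and $\mathsf w_0$.

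The function $s\mapsto\mathsf w_0(\infty;s)$ is $\vartheta_3^2/\vartheta_2^2$ evaluated at $d+\eta_2s/2K$. The poles of its continuation fix $d$ modulo $1$. Inverting (1.7) then gives $q_j/\bar q_j$. By (5.2), the real-linear map $e^{i\psi_j}\mapsto q_j$ is invertible, so $\psi_j$ is determined modulo $\pi$. ∎

## 7. Conclusions and discussions

Within the class (1.2), and off the critical rays, the gas approaches a travelling elliptic wave exactly when its reflection coefficient has one sign on the active band. Each sign change there adds a phase and a term of order one. The exponent and jump at that point enter the phase through $\arg\Gamma$ and $\log|y|$. Since $\Theta_{yt}=\sin\Theta$, the same formulas describe a kink–antikink gas of the sine-Gordon equation, and Theorem 2(a) gives its net topological charge.

We have not treated the leading ray $v=\eta_2^2$, or the rays $v=V(b_l)$ other than those of interior simple zeros. Near the remaining interior rays we expect a Painlevé XXXIV model, as in [10], to replace the Airy function in Theorem 3. Proposition 3 holds for all integrable coefficients, so it would still apply there. Coefficients with infinitely many sign changes remain open.
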